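\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fld}{\Bbbk}
\newcommand{\Defn}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{vol}

\title{Squaring the volume in Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lefschetz theorems of Adiprasito, Papadakis, Petrotou and Steinmeyer for lattice polytopes, and hence of the Hibi--Ohsugi conjecture. Given the classical duality for normal semigroup algebras, the key step is one multiplication of Laurent polynomials and the comparison of one coefficient. No differential operator, Frobenius splitting or Parseval identity is needed.
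\end{abstract}

\maketitle

\section{Lattice polytopes and their Artinian reductions}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$, and put $n=d+1$. The lattice points in the dilates of $P$ are counted by the series
\[
\sum_{i\ge0}\#(iP\cap\Z^d)\,t^i\ =\ \frac{h^*_0+h^*_1t+\dots+h^*_dt^d}{(1-t)^{n}}.
\]
Let $S\subset\Z^n$ be the semigroup of lattice points in the cone over $P\times\{1\}$, and let $S^\circ$ consist of those in the interior of the cone. The last coordinate $|m|$ of a point $m$ is its \Defn{height}, and $E\subset S$ is the set of points of height one.

Fix a field $\fld$, and obtain $\widetilde\fld$ by adjoining independent indeterminates $a_{i,p}$ for $1\le i\le n$ and $p\in E$. The algebra $R=\widetilde\fld[S]$ has the basis $x^m$, $m\in S$, and is graded by height. The generic forms
\[
\theta_i\ =\ \sum_{p\in E}a_{i,p}\,x^p\qquad(1\le i\le n)
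\]
are a linear system of parameters. For an $R$-module $N$ we write $\theta N=\sum_i\theta_iN$. The \Defn{generic Artinian reduction} is $A=R/\theta R$. As $R$ is Cohen--Macaulay \cite{Hoc}, we have $\dim A_k=h^*_k$.

The polytope has the \Defn{integer decomposition property} (IDP) if $E$ generates $S$. It is \Defn{reflexive} if $S^\circ=c+S$ for some $c\in E$. Hibi and Ohsugi \cite{OH} conjectured that the two conditions together make $h^*$ unimodal. Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS} derived this from the following theorem, which we reprove.

\begin{thm}\label{thm:lef}
Let $P$ be IDP and reflexive, and let $\fld$ have characteristic $2$ or $0$. There is an $\ell\in A_1$ such that
\[
A_k\ \xrightarrow{\ \cdot\ell^{d-2k}\ }\ A_{d-k}
\]
is an isomorphism for every $k\le d/2$.
\end{thm}

In particular $\ell\colon A_{k-1}\to A_k$ is injective for $k\le d/2$, so the standard graded algebra $A/\ell A$ has dimension $h^*_k-h^*_{k-1}$ in these degrees.

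\begin{cor}
If $P$ is IDP and reflexive, then $h^*$ is symmetric and unimodal, and $(h^*_k-h^*_{k-1})_{0\le k\le d/2}$ is an $M$-vector.
\end{cor}

The earlier proofs build on Adiprasito's biased pairings \cite{Adi} and on the anisotropy in characteristic two discovered by Papadakis and Petrotou \cite{PP}. In \cite{APPS}, and in the detailed account \cite{APP}, one normalizes an integration map, proves an identity of Parseval type for it, and differentiates that identity. Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP} obtain the identity from the Frobenius trace on free resolutions, as does Pochekai \cite{Poc} for Gorenstein rings. The simplest argument we know of, and the closest to ours, is due to Hibi and Miyashita \cite[Lemma~3.3]{HM}. They avoid the identity by multiplying a relation by $\theta_1\cdots\theta_n$, applying $n+1$ derivations, recombining the results, and extracting a square root with a Frobenius splitting extended to rational functions.

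The proof below needs neither of these two kinds of operator. We write an arbitrary integration map as a Laurent polynomial $V$, and multiply a hypothetical relation by $\theta_1\cdots\theta_nV^2$. On one side a certain coefficient vanishes, because squaring preserves the property of having no interior terms. On the other side it does not, because nothing can cancel.

What we claim as new is this shortcut. The mechanism underneath is the one found by the authors above: $\theta_1\cdots\theta_nV^2$ encodes one side of the Parseval identity, and squaring $V$ is transpose to the toric Frobenius splitting. We also borrow three routine steps. These are the reduction of $\ell^s$ to the case $s\le1$ (see \cite[Section~4]{AKOPP}, which follows \cite{KLS,AOPP}), the insertion of a monomial into the anisotropy statement \cite{APP}, and the passage from characteristic two to zero \cite{APPS,KX}.

Section~\ref{sec:dual} states the main theorem, for all IDP polytopes, and its numerical consequences. Section~\ref{sec:ani} reduces the Lefschetz theorems to anisotropy, which is proved in Section~\ref{sec:square}. Section~\ref{sec:open} collects some questions.

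\section{Duality and the Lefschetz theorems}\label{sec:dual}

Let $\omega\subset R$ be the ideal spanned by the $x^w$ with $w\in S^\circ$, and put $M=\omega/\theta\omega$. By theorems of Hochster, Danilov and Stanley, $R$ is Cohen--Macaulay with graded canonical module $\omega$; see \cite[Theorem~6.3.5]{BH}. Graded duality \cite[Section~3.6]{BH} turns this into the following statement, our only external input for polytopes.

\begin{thm}[Duality]\label{thm:dual}
For any lattice polytope, over any field and for any linear system of parameters, $\dim M_n=1$ and multiplication
\[
A_{n-k}\times M_k\ \longrightarrow\ M_n
\]
is a perfect pairing for all $k$. Moreover $\dim M_k=\dim A_{n-k}=h^*_{n-k}$.
\end{thm}

The main theorem of \cite{APPS} concerns the map $M\to A$ induced by the inclusion $\omega\subset R$.

\begin{thm}\label{thm:rel}
Let $P$ be IDP, and let $\fld$ have characteristic $2$ or $0$. There is an $\ell\in A_1$ such that
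\[
M_k\ \xrightarrow{\ \cdot\ell^{n-2k}\ }\ A_{n-k}
\]
is an isomorphism for every $k\le n/2$.
\end{thm}

We prove it together with a companion statement, for which compare \cite[Theorem~6.1]{APP}.

\begin{thm}\label{thm:level}
Suppose in addition that $\omega$ is generated in degrees at most $j$. Then $\ell$ can be chosen so that, for every $k\le(n-j)/2$, the map
\[
A_k\ \xrightarrow{\ \cdot\ell^{n-j-2k}\ }\ A_{n-j-k}
\]
is also injective.
\end{thm}

Theorem~\ref{thm:lef} is the case $j=1$. Indeed, for reflexive $P$ multiplication by $x^c$ identifies $A_k$ with $M_{k+1}$. Hence $\dim A_k=\dim A_{d-k}$, and the injection is an isomorphism.

For general $P$, the last factor $\ell$ of the map in Theorem~\ref{thm:rel} is surjective, and the first factor of the map in Theorem~\ref{thm:level} is injective. Also, the former map factors through $A_k$. Taking dimensions gives the following.

\begin{cor}
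If $P$ is IDP, then $h^*_{\lceil d/2\rceil}\ge\dots\ge h^*_d$, and $h^*_k\ge h^*_{n-k}$ for $k\le n/2$. If $\omega$ is generated in degrees at most $j\le n$, then $h^*_0\le\dots\le h^*_{\lceil(n-j)/2\rceil}$, and $h^*_k\le h^*_{n-j-k}$ for $k\le(n-j)/2$.
\end{cor}

\begin{rem}\label{rem:faces}
In \cite{APPS}, Theorem~\ref{thm:rel} carries a supplement on restricting the parameters to faces, which is omitted in \cite{APP}. It holds in this sense: for each face $F$, the restrictions of $\theta_1,\dots,\theta_{\dim F+1}$ to $F$ are generic, and so are a linear system of parameters for $F$.

One cannot ask that the restrictions of all $n$ forms span only $\dim F+1$ dimensions. Let $P$ be the pyramid of height one over $F=[-1,1]^2$, with apex $z$. A system of four parameters whose restrictions to $F$ span three dimensions has $x^z$ in its span. Since $\omega\subset x^zR$, the map $M_2\to A_2$ is then zero, although $h_2^*=1$. We make no claim about the application to local $h^*$-vectors in \cite{APPS}, which rests on the stricter reading.
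\end{rem}

There is also a version for a \Defn{lattice ball} or \Defn{lattice sphere} $\Sigma$ of dimension $d$. This is a polytopal ball or sphere whose cells are lattice polytopes, with lattices that agree on common faces. Here $S$ is glued from the semigroups of the cells, and $x^mx^{m'}$ is $x^{m+m'}$ if $m$ and $m'$ lie over a common cell and zero otherwise. The set $S^\circ$ consists of the points not over $\partial\Sigma$, so $S^\circ=S$ for a sphere. Theorem~\ref{thm:dual} holds verbatim in this setting \cite{BBR,OY}; see \cite[Section~2]{APP} for this formulation.

\begin{thm}\label{thm:sphere}
Theorem~\ref{thm:rel} holds for lattice balls and spheres all of whose cells are IDP.
\end{thm}

\section{Anisotropy}\label{sec:ani}

Adjoin further indeterminates $a_{n+1,p}$ to $\widetilde\fld$, call the resulting field $K$, and set
\[
\ell\ =\ \sum_{p\in E}a_{n+1,p}\,x^p.
\]
From now on $R$, $\omega$, $A$ and $M$ are taken over $K$.

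\begin{thm}[Anisotropy]\label{thm:ani}
Let $P$ be IDP and let $\fld$ have characteristic $2$. Let $c\in S$, and let $v\in R$ be homogeneous such that $u=x^cv$ lies in $\omega$ but not in $\theta\omega$. Then
\[
\ell^suv\ \notin\ \theta\omega\qquad\text{for all $s\ge0$ with $s+\deg u+\deg v\le n$.}
\]
\end{thm}

For $c=0$ and $s=0$ this says that nonzero elements of $M$ of degree at most $n/2$ have nonzero squares. We first deduce the Lefschetz theorems.

\begin{proof}[Proof of Theorems~\ref{thm:rel} and~\ref{thm:level}]
Suppose first that the characteristic is $2$. In the situation of Theorem~\ref{thm:ani} we have $\ell^sv\notin\theta R$, since $u\cdot\theta R\subset\theta\omega$.

Taking $c=0$ and $s=n-2k$ shows that the map of Theorem~\ref{thm:rel} is injective. It is bijective because both sides have dimension $h^*_{n-k}$. For Theorem~\ref{thm:level}, let $v\in R_k\setminus\theta R$. By duality $\omega v\not\subset\theta\omega$, so $x^cv\notin\theta\omega$ for some $c\in S^\circ$ with $|c|\le j$. Now take $s=n-j-2k$.

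To change the field, let $N$ be $\omega$ or $R$. The rank of $\ell^s\colon(N/\theta N)_k\to A_{k+s}$ is the rank of
\[
N_k\oplus(R_{k+s-1})^{\oplus n}\ \longrightarrow\ R_{k+s},\qquad(f,g_1,\dots,g_n)\ \longmapsto\ \ell^sf+\sum_i\theta_ig_i,
\]
minus $\dim(\theta R)_{k+s}$. By Theorem~\ref{thm:dual}, neither this dimension nor $\dim(N/\theta N)_k$ depends on the field. In the monomial bases, the displayed map has a matrix over $\Z[a_{i,p}]$. A minor that is nonzero modulo $2$ is nonzero in characteristic $0$, so injectivity carries over.

Finally, the finitely many minors involved are nonzero polynomials in the $a_{n+1,p}$ over the infinite field $\widetilde\fld$. Giving these variables values in $\widetilde\fld$ at which none of the minors vanishes yields an $\ell$ defined over $\widetilde\fld$.
\end{proof}

\section{The square of the integration map}\label{sec:square}

In this section the characteristic is $2$. For a Laurent polynomial $F\in K[\Z^n]$, let $F[y]$ denote the coefficient of $x^{-y}$, understood to be zero if $y\notin\Z^n$. Squaring is additive, so
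\begin{equation}\label{eq:square}
F^2[y]\ =\ F[y/2]^2.
\end{equation}
Choose any linear map $\vol\colon\omega_n\to K$ with kernel $(\theta\omega)_n$, and record it as
\[
V\ =\ \sum_{w\in S^\circ,\ |w|=n}\vol(x^w)\,x^{-w}.
\]
Then $(gV)[y]=\vol(x^yg)$ whenever $x^yg\in\omega_n$. We abbreviate $\Theta=\theta_1\cdots\theta_n$.

\begin{proof}[Proof of Theorem~\ref{thm:ani}]
We may assume $s\le1$. Indeed, let $s=2t+e$ with $t\ge1$ and $e\in\{0,1\}$. By induction on $s$ we have $\ell^tuv\notin\theta\omega$, and hence $\ell^tu\notin\theta\omega$. So we can replace $(u,v,s)$ by $(\ell^tu,\ell^tv,e)$.

Suppose that $\ell^suv=\sum_i\theta_ig_i$ with $g_i\in\omega$. Multiplying by $\Theta V^2$ gives
\begin{equation}\label{eq:key}
\ell^s\Theta\,x^{-c}\,(uV)^2\ =\ \sum_{i=1}^n(\theta_iV)^2\,f_i,\qquad\text{where } f_i=g_i\prod_{j\ne i}\theta_j\in\omega.
\end{equation}

\emph{On the right, the coefficient of $x^{-y}$ is zero for every $y\in S$.} For $w\in S^\circ$ of height $n-1$ we have $(\theta_iV)[w]=\vol(\theta_ix^w)=0$. At other heights the coefficient vanishes by homogeneity. If half of an interior point is a lattice point, it is again interior. So \eqref{eq:square} gives $(\theta_iV)^2[w]=0$ for all $w\in S^\circ$. The claim follows from $f_i\in\omega$ and $S+S^\circ\subset S^\circ$.

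\emph{On the left, it is nonzero for some $y\in S$.} By duality there is an $m\in S$ of height $n-\deg u$ with $(uV)[m]=\vol(x^mu)\neq0$. Put $r=n+s$. The point $c+2m$ has height $2n-\deg u-\deg v\ge r$, so by IDP
\begin{equation}\label{eq:idp}
c+2m\ =\ p_1+\dots+p_r+y\qquad\text{with $p_1,\dots,p_r\in E$ and $y\in S$.}
\end{equation}
Expanding the product $\ell^s\Theta$ and using \eqref{eq:square}, we find that the coefficient of $x^{-y}$ on the left of \eqref{eq:key} is
\[
\sum_{q\in E^r}a_{1,q_1}\cdots a_{r,q_r}\,b_q^2,\qquad\text{where } b_q=(uV)\Bigl[\frac{q_1+\dots+q_r+y-c}{2}\Bigr].
\]
For $q=(p_1,\dots,p_r)$ we have $b_q=(uV)[m]\ne0$. After clearing denominators, each $b_q^2$ is a polynomial in the $a_{i,p}$ with only even exponents. The variables with odd exponent in a monomial of the $q$-th summand are therefore exactly $a_{1,q_1},\dots,a_{r,q_r}$. So different summands have no monomial in common, and the sum is nonzero. This is a contradiction.
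\end{proof}

This completes the proof for polytopes. For complexes there is no ambient Laurent ring, and we read $V^2$ as a linear functional.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By the argument of Section~\ref{sec:ani}, it suffices to prove Theorem~\ref{thm:ani} for $c=0$, and as before we may assume $s\le1$. Define a linear map $\vol'\colon\omega_{2n}\to K$ by $\vol'(x^{2w})=\vol(x^w)^2$ for $w\in S^\circ$ of height $n$, and by zero on all other monomials. A point and its double lie over the same cells. Expanding $f$ into monomials therefore shows that
\[
\vol'(f^2x^w)\ =\ \vol(fx^{w/2})^2
\]
whenever $2\deg f+|w|=2n$ and $f$ or $x^w$ lies in $\omega$. Here $x^{w/2}=0$ if $w/2$ is not a lattice point. In particular $\vol'$ vanishes on the degree $2n$ part of each $\theta_i^2\omega$.

Choose $m$ as before, and decompose $2m$ as in \eqref{eq:idp} over a single cell. If $\ell^su^2\in\theta\omega$, then $x^y\ell^s\Theta u^2\in\sum_i\theta_i^2\omega$, so $\vol'(x^y\ell^s\Theta u^2)=0$. But this value is again a sum $\sum_qa_{1,q_1}\cdots a_{r,q_r}b_q^2$, with $b_q=\vol(x^mu)\neq0$ for $q=(p_1,\dots,p_r)$, and hence is nonzero.
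\end{proof}

\begin{rem}
Although we did not need it, the Parseval identity can be read off. The functional $g\mapsto(g\Theta V^2)[0]$ on $\omega_n$ vanishes on $(\theta\omega)_n$ by the first claim in the proof of Theorem~\ref{thm:ani}. So it equals $\kappa\vol$ for some $\kappa\in K$. Its value on $x^w$ is
\[
\sum_{q\in E^n}a_{1,q_1}\cdots a_{n,q_n}\,\vol\bigl(x^{(w+q_1+\dots+q_n)/2}\bigr)^2.
\]
If $\vol(x^w)\ne0$, a decomposition $w=q_1+\dots+q_n$ shows that this sum is nonzero, so $\kappa\ne0$. After replacing $\vol$ by $\vol/\kappa$, the sum equals $\vol(x^w)$ for every interior $w$ of height $n$.
\end{rem}

\section{Open questions}\label{sec:open}

The integer decomposition property entered the proof only in \eqref{eq:idp}, and only at heights at least $n$. Theorems~\ref{thm:lef}, \ref{thm:rel} and~\ref{thm:level} therefore hold whenever every point of $S$ of height at least $d+1$ is a sum of points of $E$. Some hypothesis of this kind is necessary, since reflexive polytopes need not have unimodal $h^*$-vectors \cite{MP}. How far can it be weakened? See \cite{APP} for a discussion of polytopes without IDP. In the other direction, Ferroni \cite{Fer} has shown that IDP alone does not imply unimodality.

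The characteristic entered through \eqref{eq:square}, and we do not know whether Theorem~\ref{thm:rel} holds in odd characteristic. The conjecture of Hibi and Stanley, that all standard graded Gorenstein domains have unimodal $h$-vectors, also remains open; see \cite{HM}. Our argument relies on a monomial basis and does not reach that generality.

\end{document}
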